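\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\topn}{\mathrm{top}}

\title{Connected Clustering with Little or No Dependence on $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of connected clustering consists of $n$ points, a metric, and a graph $G$ on the points that need not be related to the metric. The points are to be grouped into $k$ clusters, each connected in $G$.

Connected $k$-median cannot be approximated within $n^{1-\epsilon}$ when the clusters have to be disjoint, unless $\mathrm P=\mathrm{NP}$. For overlapping clusters, an $O(k^2\log n)$-approximation and an $\Omega(\log n)$-hardness result are known. We give a randomized polynomial-time $O(\log k\log n)$-approximation that opens at most $k$ centers. For ultrametrics we obtain a deterministic $O(\log n)$-approximation, which is optimal up to a constant factor.

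We also study disjoint clusters on sparse graphs. Connected $k$-center has a polynomial-time constant approximation on planar graphs and on every other proper minor-closed class. On graphs of treewidth $w$ it has an $8$-approximation with running time $2^{O(w^2)}n^{O(1)}$, so $k$ is not needed as a parameter. For $k$-median and $k$-means it is needed: with $w$ as the only parameter, even an $n^{1-\epsilon}$-approximation is W[1]-hard.
\end{abstract}

\section{Introduction}

A center-based clustering of a metric space chooses $k$ centers and assigns the points to them. The $k$-center objective is the largest distance of a point to its center, the $k$-median objective is the sum of these distances, and the $k$-means objective is the sum of their squares. Without further requirements, each of them can be approximated within a constant that does not depend on $k$; see for example \cite{HS85,JV01}.

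Many data sets come with a second kind of information that says which points are neighbors. Ge et al.~\cite{Ge08} modeled it by a graph and asked for clusters that are connected in this graph. Their motivation was community detection, where the metric compares attributes and the graph records relationships. The same constraint appears in political districting \cite{VBL22} and in the clustering of tide gauge stations \cite{Drexler24}.

Under this constraint the known guarantees depend on $k$. For connected $k$-center, Drexler et al.~\cite{Drexler24} gave an $O(\log^2k)$-approximation, and Eube and R\"oglin \cite{ER25} proved $\Omega(\log^*k)$-hardness. Connected $k$-median with disjoint clusters is much harder: Eube et al.~\cite{Eube25} ruled out a ratio of $n^{1-\epsilon}$ already for $k=2$. They therefore allowed the clusters to overlap, with a point paying its distance once for each cluster that contains it. For this version they gave an $O(k^2\log n)$-approximation and, adapting a reduction of Gupta et al.~\cite{GPS11}, an $\Omega(\log n)$-hardness result. Chatterjee, Rezvan and Vakilian \cite{CRV26} recently approached connected $k$-median through a configuration LP.\footnote{We use nothing from \cite{CRV26} and have not checked its bounds against ours. Our comparisons are with \cite{Eube25}.}

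Our main result replaces the factor $k^2$ by $\log k$. The algorithm opens at most $k$ centers, works for every graph and every metric, and solves no linear program. We know of no earlier algorithm with at most $k$ centers and a polylogarithmic ratio.

For disjoint clusters, Eube and R\"oglin \cite{ER25} turned to graphs of treewidth $w$. They gave exact algorithms with running time $n^{O(w)}$, and constant approximations that are fixed parameter tractable (FPT) in $\max(w,k)$. We determine whether $k$ can be dropped from this parameter. It can for $k$-center, and it cannot for $k$-median and $k$-means unless $\mathrm{FPT}=\mathrm{W[1]}$. We also show that connected $k$-center has a constant approximation in polynomial time when $G$ excludes a fixed minor. This covers the planar graphs that arise from maps. Of our results, this one is closest to known work: it applies a decomposition from coarse graph theory.

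Two gaps remain. Our $k$-median bound is a factor $O(\log k)$ away from the hardness result. We also do not settle the approximability of disjoint connected $k$-center on general graphs, which is the central question of \cite{Drexler24,ER25}.

\subsection{Definitions}

\begin{definition}
An instance consists of a set $V$ of $n$ vertices, a metric $d$ on $V$, an integer $k\ge2$, and a graph $G=(V,E)$ with at most $k$ components. A \emph{cluster} $(P,c)$ is a set $P\subseteq V$ that is connected in $G$, together with a center $c\in P$. A \emph{solution} is a family $\C$ of at most $k$ clusters that cover $V$. The objectives $k$-center, $k$-median and $k$-means are
\[
\max_{(P,c)\in\C}\max_{v\in P}d(v,c),\qquad
\sum_{(P,c)\in\C}\sum_{v\in P}d(v,c),\qquad
\sum_{(P,c)\in\C}\sum_{v\in P}d(v,c)^2 .
\]
In the \emph{disjoint} version the clusters have to be pairwise disjoint. In the \emph{overlapping} version they may intersect.
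\end{definition}

Distinct vertices may have distance $0$. Asking for exactly $k$ clusters changes nothing, because a non-center leaf of a spanning tree of a cluster can be split off at no cost. A metric $\tau$ is an \emph{ultrametric} if $\tau(u,v)\le\max(\tau(u,x),\tau(x,v))$ for all $u,v,x$. We write $\opt$ for the optimal value and $H_m=1+\frac12+\dots+\frac1m$.

\begin{definition}
A \emph{tree decomposition} of $G$ is a rooted tree $T$ with a bag $B_t\subseteq V$ for each node $t$. Every edge lies in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The \emph{width} is $\max_t|B_t|-1$, and the \emph{treewidth} of $G$ is the least width of such a decomposition.
\end{definition}

A decomposition of optimal width $w$ can be found in time $2^{O(w^2)}n^{O(1)}$ \cite{KL23}.

\subsection{Outline and Our Results}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|c|}
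\hline
Problem & Restriction & Ratio & Running time & Theorem\\
\hline
overlapping $k$-median & none & $O(\log k\log n)$ & $n^{O(1)}$ & \ref{thm:main}\\
overlapping $k$-median & ultrametric & $4H_n$ & $n^{O(1)}$ & \ref{thm:ultra}\\
disjoint $k$-center & no $K_{h,h}$ minor & $56h^22^h$ & $2^hn^{O(1)}$ & \ref{thm:minor}\\
disjoint $k$-center & treewidth $w$ & $8$ & $2^{O(w^2)}n^{O(1)}$ & \ref{thm:tw}\\
\hline
\end{tabular}
\caption{The algorithms of this work. Only the first one is randomized.}\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our algorithms, and Section~\ref{sec:tech} explains the ideas behind them. Section~\ref{sec:median} proves the main result.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
There is a randomized polynomial-time algorithm for overlapping connected $k$-median that always returns at most $k$ clusters and has expected cost at most $(32H_kH_n+24)\cdot\opt=O(\log k\log n)\cdot\opt$.
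\end{restatable}

Section~\ref{sec:center} contains the two algorithms for connected $k$-center.

\begin{restatable}{theorem}{ThmMinor}\label{thm:minor}
If $G$ has no $K_{h,h}$ minor, then a $56h^22^h$-approximation for disjoint connected $k$-center can be computed in time $2^hn^{O(1)}$.
\end{restatable}

\begin{restatable}{theorem}{ThmTW}\label{thm:tw}
If $G$ has treewidth $w$, then an $8$-approximation for disjoint connected $k$-center can be computed in time $2^{O(w^2)}n^{O(1)}$.
\end{restatable}

In Section~\ref{sec:hard} we show that Theorem~\ref{thm:tw} has no analogue for the other two objectives.

\begin{restatable}{theorem}{ThmHard}\label{thm:hard}
Fix $\epsilon>0$. Approximating disjoint connected $k$-median or $k$-means within $n^{1-\epsilon}$ is W[1]-hard with respect to the treewidth $w$. Under the Exponential Time Hypothesis it is impossible in time $f(w)n^{o(w)}$ for any computable $f$.
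\end{restatable}

\section{Our techniques}\label{sec:tech}

\subsection{Overlapping connected \texorpdfstring{$k$}{k}-median}

We start with $n$ singletons and merge clusters greedily until at most $k$ remain. A merge may buy connecting paths, and for these we use the spiders of Klein and Ravi \cite{KR95}. The new difficulty is that a merge also changes centers. All vertices of a cluster may then become more expensive, including those bought in earlier steps. Charging the increase to the current cost would multiply that cost in every round. Charging it to the optimum seems to fail too, since one vertex can lie in many of our clusters while the optimum pays for it once.

Both problems disappear in an ultrametric. If a center moves by $r$, only the vertices at distance less than $r$ from it are affected. We call them the \emph{core}. In the analysis, each cluster moves to the closest center among the clusters that it intersects, where both optimal clusters and our own are candidates. Because the optimal clusters are candidates, every core vertex costs at least $r$ in the optimum. Because our own clusters are candidates, the cores are pairwise disjoint. So all moves together cost at most $\opt$, however expensive the current family is and however much it overlaps. This plays the part of the reassignment bound in the reverse greedy algorithm for unconstrained $k$-median \cite{CKY06}.

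For general metrics we use the random hierarchy of Fakcharoenphol, Rao and Talwar \cite{FRT04}, which builds on \cite{CKR04}. To lose $\log k$ rather than $\log n$, we grow its balls only around an unconstrained $k$-median solution $F$. Shrinking an instance before embedding it goes back to Charikar et al.~\cite{CCGG98}. The usual additive error of $d(v,F)$ would here be paid once per cluster containing $v$. We arrange that it occurs only when $v$ and its center have ultrametric distance $0$. All clusters in which this happens to $v$ can be merged for free.

\subsection{Connected \texorpdfstring{$k$}{k}-center on sparse graphs}

Both algorithms construct a family of sets of small diameter such that every possible optimal cluster lies in one of them.

For minor-free graphs, the sets form a constant number of partitions. We obtain them by the chopping procedure of Klein, Plotkin and Rao \cite{KPR93}. Decompositions of this kind for intersection graphs of connected sets were studied by Lee \cite{Lee17} and established by Davies \cite{Davies25} for planar graphs and by Abrishami et al.~\cite{ABD26} for minor-free graphs. We include a short algorithmic proof of the version we need. An overlapping solution is then made disjoint one partition at a time, in the spirit of \cite{Drexler24}.

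For treewidth $w$, the diameter has to be independent of $w$, while each vertex may lie in $2^{O(w)}$ sets. As in the tree-ordered nets of Filtser et al.~\cite{Filtser24}, the construction has $w+1$ rounds, each of which removes a vertex from every bag. Each vertex is left with a short list of possible centers, and the dynamic program of \cite{ER25} can be restricted to these lists.

\subsection{Hardness of approximation}

We reduce from multicolored independent set. Each color class gets one hub vertex, and the center of the hub's cluster selects a vertex of that class. Adjacent selections compete for a connector that only one cluster can use. The number $k$ is so tight that losing a single connector forces a long path to be served by a distant center.

\section{Overlapping connected \texorpdfstring{$k$}{k}-median}\label{sec:median}

\subsection{A greedy algorithm for ultrametrics}

Let $\tau$ be an ultrametric and let $\opt_\tau$ be the optimal cost with respect to it. During the algorithm we allow the center of a cluster to be any vertex of $V$. This can be repaired at the end.

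\begin{observation}\label{obs:center}
Replacing the center $c$ of $(P,c)$ by a vertex $c'\in P$ closest to $c$ does not increase the cost, since $\tau(v,c')\le\max(\tau(v,c),\tau(c,c'))=\tau(v,c)$ for all $v\in P$.
\end{observation}

For a cluster $(P,c)$ and a vertex $z$, define the \emph{core} and the \emph{price} of moving the center to $z$ as
\[
K(P,z)=\{v\in P:\tau(v,c)<\tau(c,z)\},\qquad \mu(P,z)=\tau(c,z)\cdot|K(P,z)| .
\]
A vertex of the core has $\tau(v,z)\le\tau(c,z)$, and every other vertex of $P$ has $\tau(v,z)\le\tau(v,c)$. Hence the move increases the cost by at most $\mu(P,z)$.

The algorithm maintains a family $\C$ of clusters that cover $V$. It uses two operations.
\begin{itemize}
\item An \emph{absorption} takes two intersecting members $(P,c)$ and $(P',c')$ and replaces them by $(P\cup P',c')$. Its price is $\mu(P,c')$.
\item A \emph{spider} takes vertices $x$ and $z$, members $(P_1,c_1),\dots,(P_j,c_j)$ with $j\ge2$, and for each $i$ a path $Q_i$ in $G$ from $x$ to a vertex of $P_i$. The path may consist of $x$ alone. The members are replaced by $(\bigcup_i(P_i\cup Q_i),z)$. The price is
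\[
\tau(x,z)+\sum_{i=1}^j\Big(\mu(P_i,z)+\sum_{v\in Q_i\setminus\{x\}}\tau(v,z)\Big).
\]
\end{itemize}
In both cases the new cluster is connected, and the total cost grows by at most the price. Let $e=|\C|-k$ be the \emph{excess}. The \emph{gain} of an operation that merges $j$ members is $\min(j-1,e)$.

\begin{algorithm}[h]
\DontPrintSemicolon
$\C\gets\{(\{v\},v):v\in V\}$\;
\While{$|\C|>k$}{apply an operation that minimizes the ratio of price to gain\;}
move every center into its cluster as in Observation~\ref{obs:center}\;
\caption{Overlapping connected $k$-median in an ultrametric.}\label{alg:greedy}
\end{algorithm}

A best operation can be found in polynomial time. We try all absorptions. For spiders we try all $x$, $z$ and $j$, compute shortest paths from $x$ with vertex weights $\tau(\cdot,z)$, and take the $j$ members with the smallest terms in the sum above.

For the analysis, fix an optimal solution $\Os$ and a current family $\C$. For $(P,c)\in\C$, consider the centers of all clusters of $\Os$ that intersect $P$ and the centers of all other members of $\C$ that intersect $P$. Let $z_P$ be one of these centers that is closest to $c$. It exists because $\Os$ covers $V$.

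\begin{lemma}\label{lem:cores}
It holds that $\sum_{(P,c)\in\C}\mu(P,z_P)\le\opt_\tau$.
\end{lemma}

\begin{proof}
Write $r_P=\tau(c,z_P)$ and $K_P=K(P,z_P)$, so that $\mu(P,z_P)=r_P|K_P|$.

First we show that the cores are pairwise disjoint. Suppose that $v\in K_P\cap K_{P'}$ for two members $(P,c)$ and $(P',c')$. These members intersect, so $r_P\le\tau(c,c')$ and $r_{P'}\le\tau(c,c')$. This contradicts
\[
\tau(c,c')\le\max(\tau(v,c),\tau(v,c'))<\max(r_P,r_{P'}).
\]

Now let $v\in K_P$, and let $(O,z)\in\Os$ be a cluster containing $v$. Since $O$ intersects $P$,
\[
r_P\le\tau(c,z)\le\max(\tau(v,c),\tau(v,z)).
\]
As $\tau(v,c)<r_P$, we get $\tau(v,z)\ge r_P$. So $\Os$ pays at least $r_P$ for each vertex of $K_P$. Summing over the disjoint cores proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cheap}
If the excess $e$ is positive, then some operation has a ratio of price to gain of at most $4\opt_\tau/e$.
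\end{lemma}

\begin{proof}
We list operations, each applicable to $\C$, with total price at most $2\opt_\tau$ and total gain at least $e/2$. One of them then has the required ratio.

If $z_P$ is the center of another member of $\C$ that intersects $P$, we list the absorption of $P$ into that member. Its price is $\mu(P,z_P)$ and its gain is $1$. Let $a$ be the number of these absorptions. For each of the other $|\C|-a$ members $P$, choose an optimal cluster $(O,z_P)$ that intersects $P$, and place a token for $P$ on a vertex of $P\cap O$. This token belongs to $O$ only.

Consider an optimal cluster $(O,z)$ and a rooted spanning tree of $G[O]$. While the tree carries at least two tokens, let $x$ be a deepest vertex whose subtree carries at least two. The subtree of each child of $x$ carries at most one token. Hence the tree paths from $x$ to the tokens in its subtree share no vertex other than $x$. We list the spider with these paths, the members that own these tokens, and the center $z$. Then we delete the subtree of $x$.

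The spiders listed for $O$ are vertex-disjoint, so their path vertices contribute at most $\sum_{v\in O}\tau(v,z)$ to the price. Over all optimal clusters this is at most $\opt_\tau$. Each term $\mu(P,z_P)$ occurs at most once in the whole list. By Lemma~\ref{lem:cores}, the total price is at most $2\opt_\tau$.

If some listed operation has gain $e$, the total gain is large enough. Otherwise a spider with $j$ tokens has gain $j-1\ge j/2$. At most one token per optimal cluster is left unused. So the total gain is at least
\[
a+\frac{|\C|-a-k}{2}\ge\frac e2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ultra}
In an ultrametric, Algorithm~\ref{alg:greedy} computes in polynomial time a solution of overlapping connected $k$-median with cost at most $4H_n\cdot\opt_\tau$.
\end{theorem}

\begin{proof}
The initial cost is $0$. By Lemma~\ref{lem:cheap}, an iteration with excess $e$ and gain $g$ increases the cost by at most
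\[
4\opt_\tau\cdot\frac ge\le4\opt_\tau\cdot(H_e-H_{e-g}).
\]
Afterwards the excess is $e-g$, or the loop ends. The bounds telescope to at most $4H_n\opt_\tau$, and the last line does not increase the cost.
\end{proof}

\subsection{Obtaining an approximation for general metrics}

Let $F\subseteq V$ be a set of at most $k$ vertices. Choose a uniformly random order of $F$ and, independently, a uniformly random $\beta\in[1,2)$. For $i\in\mathbb Z$ and $v\in V$, let $\psi_i(v)$ be the first $f\in F$ with $d(v,f)\le\beta2^i$. If there is none, let $\psi_i(v)=\bot$. For large $i$ the function $\psi_i$ is constant, so we can define
\[
\tau(u,v)=\max\big(\{0\}\cup\{2^{i+3}:\psi_i(u)\ne\psi_i(v)\}\big).
\]
If $\psi_i$ separates $u$ from $v$, then it separates any $x$ from one of them. Hence $\tau$ is an ultrametric. It depends only on how the radii $\beta2^i$ compare with the at most $nk$ distances $d(v,f)$, so it can be sampled in polynomial time.

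\begin{lemma}\label{lem:embed}
For all $u,v\in V$ the following holds.
\begin{enumerate}
\item If $\tau(u,v)>0$, then $d(u,v)\le\tau(u,v)$.
\item If $\tau(u,v)=0$, then $d(u,v)\le4d(v,F)$.
\item $\mathbb E[\tau(u,v)]\le8H_k\cdot d(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau(u,v)=2^{i+3}$. One of $\psi_i(u)$ and $\psi_i(v)$ is not $\bot$, so $\psi_{i+1}(u)=\psi_{i+1}(v)$ is a vertex of $F$. Thus $d(u,v)\le2\beta2^{i+1}\le2^{i+3}$.

Let $\tau(u,v)=0$. Whenever $\beta2^i\ge d(v,F)$, we have $\psi_i(u)=\psi_i(v)\neq\bot$ and hence $d(u,v)\le2\beta2^i$. The infimum of these radii $\beta2^i$ is at most $2d(v,F)$.

The third claim follows by the argument of \cite{FRT04}. For $f\in F$, let $a_f$ and $b_f$ be the smaller and the larger of $d(u,f)$ and $d(v,f)$. Number $F$ as $f_1,f_2,\dots$ by nondecreasing $a_f$. Suppose $\psi_i(u)\ne\psi_i(v)$, and let $f_t$ be the first vertex in the random order with $a_{f_t}\le\beta2^i$. Then $\beta2^i<b_{f_t}$, and $f_t$ precedes $f_1,\dots,f_{t-1}$ in the random order. The latter event has probability $1/t$ and is independent of $\beta$. Writing $|\cdot|$ for length, we obtain
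\[
\mathbb E[\tau(u,v)]\le\sum_t\sum_{i\in\mathbb Z}\frac{2^{i+3}}{t}\cdot\frac{\big|[a_{f_t},b_{f_t})\cap[2^i,2^{i+1})\big|}{2^i}
=8\sum_t\frac{b_{f_t}-a_{f_t}}{t}\le8H_k\cdot d(u,v).\qedhere
\]
\end{proof}

\ThmMain*

\begin{proof}
Let $F$ be a $6$-approximate solution of unconstrained $k$-median \cite{JV01}. Every connected solution pays for every vertex at least once, so $\sum_vd(v,F)\le6\opt$. Sample $\tau$ from $F$ and run Algorithm~\ref{alg:greedy}. By the third claim of Lemma~\ref{lem:embed}, applied to an optimal solution for $d$, we have $\mathbb E[\opt_\tau]\le8H_k\opt$. By Theorem~\ref{thm:ultra}, the result has expected $\tau$-cost at most $32H_kH_n\opt$.

As long as there are intersecting clusters $(P,c)$ and $(P',c')$ with $\tau(c,c')=0$, replace them by $(P\cup P',c)$. This does not increase the $\tau$-cost. Afterwards every vertex $v$ lies in at most one cluster whose center has $\tau$-distance $0$ from $v$, because two such clusters would have been merged.

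By the second claim of Lemma~\ref{lem:embed}, these memberships have total $d$-cost at most $4\sum_vd(v,F)\le24\opt$. By the first claim, all other memberships cost no more under $d$ than under $\tau$.
\end{proof}

By Markov's inequality, the best of $O(\log n)$ independent runs is within twice this bound with high probability.

\section{Connected \texorpdfstring{$k$}{k}-center on sparse graphs}\label{sec:center}

The optimal radius is a distance between two vertices. Both algorithms try these distances $r$ in increasing order and stop as soon as they obtain at most $k$ clusters. It suffices to show that this happens for $r=\opt$, and to bound the resulting radius in terms of $r$.

A \emph{$\rho$-piece} is a connected set whose vertices all lie within distance $\rho$ of a common vertex of $V$. It has diameter at most $2\rho$, and its connected subsets are $\rho$-pieces. The maximal $\rho$-pieces inside a set $U$ can be found among the components of the graphs $G[\{v\in U:d(v,c)\le\rho\}]$ with $c\in V$.

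\subsection{A constant approximation for minor-free graphs}

\begin{lemma}\label{lem:chop}
If $G$ has no $K_{h,h}$ minor, then one can compute in time $2^hn^{O(1)}$ a family of $2^h$ partitions of $V$ such that all parts have diameter at most $28h^2\rho$ and every $\rho$-piece lies in a part of one of the partitions.
\end{lemma}

\begin{proof}
Delete all edges that are not $\rho$-pieces. This does not change the set of pieces. For a connected set $K$, let $\delta_K(u,v)$ be the least length of a sequence of pieces inside $K$ that leads from $u$ to $v$, where consecutive pieces intersect. Then $d\le2\rho\,\delta_K$.

To \emph{chop} $K$ with a bit $b$, fix a root in $K$ and let the \emph{level} of a vertex be its $\delta_K$-distance from the root. For every $\ell\equiv b\pmod 2$, take the components of the subgraph induced by the levels $\ell$ and $\ell+1$. A piece inside $K$ meets at most two consecutive levels, so it remains intact for one of the two bits. Starting from the components of $G$, chop $h$ times. The $2^h$ sequences of bits give $2^h$ partitions, and every piece lies in a part of one of them.

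It remains to bound the diameter, for which we may assume $\rho>0$. Let $K_0\supseteq\dots\supseteq K_h$ be a sequence of chopped sets, where $K_{t+1}$ lies in the levels $\ell_t$ and $\ell_t+1$ of $K_t$. Suppose that $K_h$ has diameter greater than $28h^2\rho$. Then $\ell_t\ge6$ for all $t$, since otherwise the diameter would be at most $24\rho$. Edges have length at most $2\rho$, so a path between two farthest vertices of $K_h$ contains vertices $y_1,\dots,y_h$ at pairwise distance greater than $28h\rho$.

For $t=h,\dots,0$ we construct connected subsets of $K_t$: there are $h-t$ disjoint red sets, and $h$ blue sets with anchors $a_1,\dots,a_h$. They satisfy the following.
\begin{enumerate}
\item Every blue set is disjoint from and adjacent to every red set.
\item The $j$th blue set contains $a_j$ and lies within distance $14(h-t)\rho$ of $y_j$.
\item Every anchor has $\delta_{K_t}$-distance at least $3$ from every red set.
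\end{enumerate}
For $t=h$ the $j$th blue set is $\{y_j\}$.

To pass from $t+1$ to $t$, use the levels of $K_t$ and write $\ell=\ell_t$. A vertex of level $i\ge1$ shares a piece with a vertex of level $i-1$. Inside this piece it has a path that stays in level $i$ until its last vertex, which has level $i-1$. Concatenating such paths gives a path $Q_j$ from $a_j$ to the root along which the level never increases.

Add the vertices of $Q_j$ with level at least $\ell-5$ to the $j$th blue set. They lie within seven pieces of $a_j$, which gives the second property. The remaining vertices of all paths $Q_j$ form the new red set. It is connected through the root, adjacent to every blue set, and disjoint from $K_{t+1}$ and from the blue sets.

The vertices of $Q_j$ with level at least $\ell$ lie in $K_{t+1}$ within $\delta_{K_{t+1}}$-distance $2$ of $a_j$, so they avoid the old red sets. The other vertices of $Q_j$ avoid them because they lie outside $K_{t+1}$. This gives the first property. The new anchor is a vertex of $Q_j$ with level $\ell-3$. All red vertices have level at least $\ell$ or at most $\ell-6$, which gives the third property.

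For $t=0$ the blue sets are disjoint by the second property. Together with the red sets they form a $K_{h,h}$ minor, a contradiction.
\end{proof}

\ThmMinor*

\begin{proof}
We first compute an overlapping solution as in \cite{Ge08,Drexler24}. While some vertex $c$ is uncovered, take the component of $c$ in the subgraph induced by the vertices within distance $2r$ of $c$. For $r=\opt$ this set contains the optimal cluster of $c$. So we obtain at most $k$ sets, each a $2r$-piece.

Apply Lemma~\ref{lem:chop} with $\rho=2r$ and let $\Gamma=56h^2r$. Assign each set to a partition that has a part containing it. Process the partitions in rounds, and the sets of a round one at a time. If a set contains no clustered vertex, it becomes a new cluster with any of its vertices as center. Otherwise, as long as it contains an unclustered vertex adjacent to a clustered vertex of the same set, add the former to the cluster of the latter. This yields at most $k$ disjoint connected clusters that cover $V$.

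Suppose that $v$ is clustered in round $t$ and lies in the part $X$ of the $t$th partition. Every set of this round lies inside a single part. So the center of $v$ either lies in $X$ or is the center of a vertex of $X$ that was clustered in an earlier round. By induction, $v$ is within distance $t\Gamma$ of its center. The final radius is at most $2^h\Gamma$.
\end{proof}

\subsection{Obtaining a constant approximation in FPT time}

Let $T$ be a tree decomposition of width $w$. We regard every node as lying below itself. Let $V_t$ be the union of the bags below $t$, and let $\topn(v)$ be the highest node whose bag contains $v$. We use two standard facts: the nodes whose bags meet a connected set form a subtree, and a path can leave $V_t$ only from a vertex of $B_t$.

\begin{lemma}\label{lem:lists}
One can compute in polynomial time lists $L(v)\subseteq V$ of size at most $(w+1)3^{w+2}$ such that $d(v,z)\le4r$ for all $z\in L(v)$, and the lists of the vertices of any $r$-piece have a common element.
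\end{lemma}

\begin{proof}
For $Z\subseteq U$, let $N_U(Z)$ be the union of all $r$-pieces inside $U$ that meet $Z$. We use a recursive procedure with arguments $(R,U,j)$, where $R$ is a subtree of $T$ and each bag of $R$ contains at most $j$ vertices of $U$. The first call is $(T,V,w+1)$, and a call with $j=0$ does nothing. Any other call partitions $R$ into \emph{regions}. It repeatedly takes a highest node $t$ of $R$ that is in no region yet and does the following.
\begin{enumerate}
\item Let $U_t=U\cap V_t$ and $K_t=N_{U_t}(B_t\cap U)$. The region $R_t$ consists of $t$ and all nodes of $R$ below $t$ whose bags meet $K_t$.
\item For every $z\in B_t\cap U$ and every $v\in N_{U_t}(N_{U_t}(\{z\}))$ with $\topn(v)$ below $t$, add $z$ to $L(v)$.
\item Recurse on $(R_t,U_t\setminus K_t,j-1)$.
\end{enumerate}
The set $K_t$ is a union of connected sets that meet $B_t$, so $R_t$ is a subtree with top $t$. The regions of a call are therefore disjoint. Each bag of $R_t$ meets $K_t$ or contains no vertex of $U$, so the recursive call is valid. Every node occurs in one call per depth, which gives a polynomial running time. A list entry $z\in L(v)$ is linked to $v$ by two pieces, so $d(v,z)\le4r$.

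Let $C$ be an $r$-piece and let $s$ be the highest node whose bag meets $C$. Consider a call with $s\in R$ and $C\subseteq U$, such as the first one. It has $j\ge1$, since $B_s$ meets $C$. Let $R_t$ be the region of $s$. Then $\topn(v)$ lies below $t$ for all $v\in C$, and so $C\subseteq U_t$. If $C$ meets $K_t$, then some $z$ is added to the lists of all vertices of $C$. Otherwise the recursive call for $R_t$ is again of the kind considered. As $j$ cannot reach $0$, the first case eventually occurs.

To bound the list sizes, fix a call, and let $t\neq t'$ be tops of two of its regions with $t'$ below $t$. We claim that no piece inside $U$ meets both $B_t$ and $B_{t'}$. Otherwise it contains a path from $B_{t'}$ that ends at its first vertex in $B_t$. This path stays in $V_t$ and so lies in $K_t$, which would put $t'$ into $R_t$.

Now fix $v$. Suppose that four regions of the call contribute to $L(v)$, directly or through their recursive calls. Their tops $t_1,\dots,t_4$ are ancestors of $\topn(v)$, say in this order from the root. The first region contributes an entry $z\in B_s$ for some $s\in R_{t_1}$ that is also an ancestor of $\topn(v)$. As $R_{t_1}$ is a subtree without $t_2$, the node $s$ lies above $t_2$. The two pieces that link $z$ to $v$ lie in $U$, and their union meets $B_{t_2}$, $B_{t_3}$ and $B_{t_4}$. So one of them meets two of these bags, contradicting the claim.

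Thus at most three regions contribute. If $q_j$ bounds the contribution of a call with parameter $j$, then $q_0=0$ and $q_j\le3(w+1+q_{j-1})$. Hence $q_{w+1}\le(w+1)3^{w+2}$.
\end{proof}

\ThmTW*

\begin{proof}
Compute the lists of Lemma~\ref{lem:lists}, and let $q$ be their maximum size. We look for a partition of $V$ into the fewest connected sets such that the lists within each set have a common element.

This is done by the dynamic program for connected $k$-center with facilities \cite[Section~3.2]{ER25}. A state gives each vertex of the current bag a facility and records which bag vertices are already connected. Its value is the number of finished sets. When a vertex $v$ is introduced, we try only the facilities in $L(v)$. There are then at most $(q(w+1))^{w+1}=2^{O(w^2)}$ states per bag, and the running time is $2^{O(w^2)}n^{O(1)}$.

For $r=\opt$ the optimal clusters are $r$-pieces, so the program finds at most $k$ sets. Each of them lies within distance $4r$ of a common list element. Choosing any of its vertices as center gives a radius of at most $8r$.
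\end{proof}

\section{Hardness of approximation for connected \texorpdfstring{$k$}{k}-median}\label{sec:hard}

We first note that Theorem~\ref{thm:ultra} is optimal up to a constant factor, and so is Theorem~\ref{thm:main} for $k=2$. The hardness result itself is due to \cite{GPS11,Eube25}. We include a reduction to show that it holds for ultrametrics.

\begin{observation}
Overlapping connected $k$-median is NP-hard to approximate within $o(\log n)$, even if $k=2$ and all vertices lie at two locations.
\end{observation}

\begin{proof}
Take a set cover instance with $m$ sets and at least two elements, and two locations $a$ and $b$ at distance $1$. At $b$ place a clique consisting of one vertex per set and $m+1$ further vertices. At $a$ place $m+1$ copies of each element, adjacent to the sets containing it.

A cover of size $q$ gives a solution of cost $q$: one cluster is the clique, and the other consists of the cover and all element copies. Conversely, a solution of cost $q\le m$ has a center at each location, and some copy of every element lies only in the cluster centered at $a$. This cluster is connected, so its set vertices form a cover, and there are at most $q$ of them. The claim follows from the hardness of set cover \cite{RS97}.
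\end{proof}

\ThmHard*

\begin{proof}
In multicolored independent set, we are given a graph on $W=W_1\cup\dots\cup W_p$ with no edge inside a class $W_i$. We have to select one vertex from each class such that no two selected vertices are adjacent. This problem is W[1]-hard in $p$, and under the Exponential Time Hypothesis it cannot be solved in time $f(p)|W|^{o(p)}$ \cite{Cygan15}.

Let $q=|W|+1$, and let $M$ be a number chosen below. Create \emph{hubs} $h_1,\dots,h_p$. For each edge $\{a,b\}$ with $a\in W_i$ and $b\in W_j$, create a \emph{connector} adjacent to $h_i$ and $h_j$. It belongs to both $a$ and $b$. Give each $a\in W_i$ further \emph{private} connectors, adjacent to $h_i$, until it has exactly $q$ connectors. For every $a\in W$ and every connector of $a$, attach to that connector a path with $M$ vertices, called an \emph{$a$-path}. Deleting the hubs leaves a forest, so the treewidth is at most $p+1$.

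All $a$-paths lie at one location, and these locations are distinct for distinct $a$. The hubs and connectors lie at one more location. Different locations have distance $1$, so $k$-median and $k$-means coincide. Let $B=q|W|$ be the number of paths and $A$ the number of hubs and connectors. Set $k=B-p(q-1)$.

Suppose that $a_1,\dots,a_p$ is an independent selection. For each $i$, form a cluster from $h_i$, the connectors of $a_i$ and the $a_i$-paths, with its center on one of these paths. These clusters are disjoint. Every other path becomes its own cluster, and every remaining connector joins the cluster of an adjacent hub. This gives $k$ clusters and cost at most $A$.

Conversely, take a solution of cost less than $M$. Every path has a vertex of cost $0$; charge the path to the cluster of one such vertex. All paths charged to a cluster are $a$-paths for the same $a$, so there are at most $q$ of them. A cluster charged with at least two paths contains their connectors and a hub. So at most $p$ clusters are charged more than once, and the number of clusters is at least $B-p(q-1)=k$. Equality forces $p$ clusters to be charged $q$ times each.

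These clusters correspond to $p$ distinct vertices of $W$, and each contains all connectors of its vertex. Since the clusters are disjoint, the $p$ vertices are pairwise nonadjacent. The cluster of $a\in W_i$ contains a private connector of $a$ and therefore $h_i$. So the vertices lie in different classes and form an independent selection.

Finally, choose $M=(A+B)^{\lceil2/\epsilon\rceil}$. Then $n=A+BM\le(A+B)M$ is polynomial in $|W|$, and the gap satisfies $M/A>n/(A+B)^2\ge n^{1-\epsilon}$.
\end{proof}

\end{document}
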